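\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathrm L}
\newcommand{\rin}{\rho^{\rm in}}
\newcommand{\sigin}{\sigma^{\rm in}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The reverse HLS flow]{Convergence and the sharp concentration threshold for the reverse Hardy--Littlewood--Sobolev flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the fast diffusion equation $\partial_t\rho=\Delta\rho^q+\nabla\cdot(\rho\,\nabla W*\rho)$ with $W=|x|^\lambda/\lambda$, for $N\ge2$, $\lambda>2$ and all $q<1$ for which the free energy is bounded from below. With no symmetry or smallness assumption, every solution converges to a stationary measure, and these measures are classified by the mass of their atom. If $q\ge1-2/N$, the limit is the bounded minimizer of the free energy. If $q<1-2/N$, a generic solution forms a Dirac mass in infinite time, even when the minimizer has none, and every non-minimizing stationary state is the limit of a classical solution. We describe the collapsing mass and compute the exponential rate of blow-up.
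\end{abstract}

\keywords{Reverse Hardy--Littlewood--Sobolev inequalities; fast diffusion; mean field equations; free energy; stationary states; concentration; blow-up in infinite time.}
\subjclass[2020]{Primary: 35B40; Secondary: 35K55, 35B44, 35A23, 35Q84.}
\maketitle

\section{Introduction}

We study probability densities on $\R^N$ which evolve according to
\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho^q+\nabla\cdot(\rho\,\nabla W*\rho)\,,\qquad W(x):=\tfrac1\lambda\,|x|^\lambda\,,
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
N\ge2\,,\qquad\lambda>2\,,\qquad\frac N{N+\lambda}<q<1\,.
\end{equation}
With $p:=1/(1-q)$, the lower bound on $q$ reads $\lambda p>N+\lambda$, or $\lambda pq>N$. Eq.~\eqref{FP} is the gradient flow of the \emph{free energy}
$$
\F[\mu]:=\frac1{2\lambda}\,I[\mu]-p\,S[\rho]\,,\qquad I[\mu]:=\iint|x-y|^\lambda\,d\mu(x)\,d\mu(y)\,,\qquad S[\rho]:=\int\rho^q\,dx\,,
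$$
where $\rho$ is the absolutely continuous part of the probability measure $\mu$. J.A.~Carrillo, M.G.~Delgadino, J.~Dolbeault, R.L.~Frank and F.~Hoffmann proved in~\cite{CDDFH} that $\F$ is bounded from below exactly when $q>N/(N+\lambda)$. Its minimizers, which are the optimizers of a reverse Hardy--Littlewood--Sobolev (HLS) inequality, consist of a density and possibly of a Dirac mass. We ask whether solutions of~\eqref{FP} converge, what their limits are, and when a Dirac mass is actually formed.

Let $\LL^1_\lambda:=\LL^1(\R^N,\jx^\lambda dx)$, where $\jx:=(1+|x|^2)^{1/2}$, and let $\D$ be the set of probability densities in $\LL^1_\lambda$, with the topology of that space. A \emph{solution} with datum $\rin\in\D$ is any limit in $C_{\rm loc}([0,\infty);\LL^1(\R^N))$ of classical solutions of~\eqref{FP} on balls $B_{R_n}$, $R_n\to\infty$, with no flux through the boundary, whose data are positive probability densities in $C^2(\overline{B_{R_n}})$ converging to $\rin$ in $\LL^1_\lambda$. Functions on balls are extended by zero. We denote by $\X$ the set of $\sigma\in C^2(\R^N)$ such that
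$$
\sigma\ge c\,\jx^{-\lambda p}\qquad\text{and}\qquad|D^i\sigma|\le C\,\jx^{-\lambda p-i}\,,\quad i=0,1,2\,,
$$
for some $c$, $C>0$. A datum in $\D\cap\X$ is \emph{regular} if $|x|^{\lambda p}\rin(x)\to(\lambda pq)^p$ as $|x|\to\infty$, which is the tail of the minimizers. Regular data form a convex, dense subset of $\D$. Finally, a \emph{stationary state} is a probability measure $\mu=\rho+M\,\delta_a$ with finite moment of order $\lambda$ such that $a$ is the minimum point of the strictly convex function $V=W*\mu$ and
\begin{equation}\label{EL}
pq\,\rho^{q-1}=V-V(a)+L\quad\text{on }\R^N\text{ for some }L\ge0\,.
\end{equation}
A measure is \emph{centered} if its center of mass is the origin. Our first result is the following.

\begin{theorem}\label{T1}
There is an $M_*\in[0,1)$ such that the centered stationary states form a family
$$
\mu_M=\rho_M+M\,\delta_0\,,\qquad M_*\le M<1\,,
$$
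of radial measures, along which $\F$ is strictly increasing. The measure $\mu_{M_*}$ minimizes $\F$.

Every datum in $\D$ has a global solution. If the datum is regular, the solution is unique and classical. Every solution conserves its center of mass. If this point is taken as the origin, there is an $M_\infty\in[M_*,1)$ such that
$$
\rho(t)\rightharpoonup\mu_{M_\infty}\quad\text{as}\quad t\to\infty\,.
$$
The moments of order $\lambda$ converge, and $\rho(t)\to\rho_{M_\infty}$ in $\LL^1(\R^N\setminus B_r)$ for every $r>0$.
\end{theorem}

Solutions stay in $\LL^1$, so a Dirac mass can appear only at $t=\infty$. The second result says when it does.

\begin{theorem}\label{T2}\
\begin{enumerate}
\item Let $q\ge1-2/N$. Then $M_*=0$, the minimizer is bounded, and every centered solution converges to it in $\LL^1(\R^N)$. For regular data the convergence is uniform.
\item Let $q<1-2/N$. Then $M_\infty>0$ for all solutions with data in an open and dense subset of~$\D$. On the set of regular data, $M_\infty$ is continuous and takes every value in $(M_*,1)$.
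\end{enumerate}
\end{theorem}

Concentration along the flow is therefore not decided by the minimization problem. For instance, if $N=5$, $\lambda=4$ and $5/9<q<3/5$, the minimizer has no atom according to~\cite{CDFL}, but a generic solution develops one. The mechanism is the following. The drift contracts distances exponentially fast, while diffusion removes mass from a ball of radius $r$ at a rate of at most $C\,r^{N(1-q)-2}$. If $q<1-2/N$, this loss is integrable in time, and a narrow peak is frozen before it can evaporate. All concentration is of this type.

\begin{theorem}\label{T3}
Let $\rho$ be a centered solution with $M:=M_\infty>0$, and set
$$
\kappa:=\frac{N+\lambda-2}N\int|x|^{\lambda-2}\rho_M\,dx\,.
$$
There are points $X(t)\to0$, invertible matrices $A(t)$ with $|A(t)^{\pm1}|=e^{\mp\kappa t+o(t)}$, and a nonnegative $U\in\LL^1(\R^N)$ of mass $M$ such that
$$
\rho(t,x)=\rho_M(x)+\frac1{\det A(t)}\,U\Big(A(t)^{-1}\big(x-X(t)\big)\Big)+o(1)\quad\text{in }\LL^1(\R^N)\text{ as }t\to\infty\,.
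$$
If $\rin\le C\,\jx^{-\lambda p}$, then $\rho$ is bounded on bounded time intervals and
$$
\lim_{t\to\infty}\frac1t\,\log\|\rho(t)\|_{\LL^\infty}=N\kappa\,.
$$
\end{theorem}

The range~\eqref{range} contains all parameters with $N/(N+\lambda)<q<1-2/N$, since these inequalities force $N\ge3$ and $\lambda>2N/(N-2)$. We do not treat $\lambda\le2$ or $N=1$. We also leave open the uniqueness of solutions for non-regular data, and whether $\mu_{M_*}$ is itself a limit when it is unbounded.

\medskip The reverse HLS inequality goes back to J.~Dou and M.~Zhu~\cite{DZ} in the conformally invariant case, and the question of concentration was raised in~\cite{CDDFH}. For $\lambda=4$, Carrillo, Delgadino, Frank and M.~Lewin showed in~\cite{CDFL} that $M_*>0$ if and only if $N\ge6$ and $q<\frac{N-2}{N+2}\big(1+\frac4{3N}\big)$. They list the well-posedness of~\eqref{FP}, its long-time behavior, and concentration in finite or infinite time as open problems. For $q\ge1-1/N$ the free energy is displacement convex and the theory of~\cite{Mc,CMV,AGS} is available. The case $\lambda=2$ is the fast diffusion equation in self-similar variables, see~\cite{BBDGV}. For $\lambda>2$, C.~Cao and X.~Li~\cite{CL} study exponential convergence when $q$ is close to~$1$ and the datum lies between two stationary solutions.

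The closest results on dynamical concentration involve an external potential. Carrillo, D.~G\'omez-Castro and J.L.~V\'azquez~\cite{CGV} replace $W*\rho$ by a given radial potential and prove concentration in infinite time for data lying above the singular stationary profile. Carrillo, A.~Fern\'andez-Jim\'enez and G\'omez-Castro~\cite{CFG} add an interaction kernel, of at most quadratic growth in the case of $\R^N$. They describe subsequential limits of radial solutions and give examples with an atom. Both papers point out that no convergence to a concentrated minimizer was known for~\eqref{FP}. The role of the exponent $1-2/N$ for Dirac masses in the equation without drift was discovered by H.~Br\'ezis and A.~Friedman~\cite{BF}.

\medskip Section~\ref{S2} classifies the stationary states and Section~\ref{S3} deals with the Cauchy problem. Theorems~\ref{T1},~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S4},~\ref{S5} and~\ref{S6}. We write $m_k[\mu]:=\int|x|^k\,d\mu$, and $f\asymp g$ if $f/g$ lies between two positive constants. The \emph{pressure} of a positive function $\rho$ is $u:=pq\,\rho^{q-1}$, so that $\nabla\rho^q=-\rho\,\nabla u$.

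\section{Stationary states}\label{S2}

We use the following facts from~\cite[Theorem~3, Lemmas~5 and~23, Corollary~22]{CDDFH}. The functional $\F$ is weakly lower semicontinuous, has a radial minimizer, and satisfies $\F\ge I/(4\lambda)-C$. For any $\rho\ge0$, the Carlson--Levin inequality states that
\begin{equation}\label{CLev}
S[\rho]\le C\,\Big(\int\rho\,dx\Big)^{q-\frac N{\lambda p}}\,m_\lambda[\rho]^{\frac N{\lambda p}}\,,
\end{equation}
and both exponents are positive. In particular, $S$ is continuous for the $\LL^1$ norm on bounded subsets of $\LL^1_\lambda$. By Jensen's inequality, $m_\lambda\le I$ for centered probability measures.

Let $V=W*\mu$, where $\mu$ ranges over probability measures with a given bound on $m_\lambda$. Uniformly in $\mu$, the matrix $D^2V$ is locally H\"older continuous with exponent $\theta:=\min\{1,\lambda-2\}$ and, for $i=0,1,2$,
\begin{equation}\label{Vinf}
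|D^iV|\le C\,\jx^{\lambda-i}\,,\qquad D^iV=D^iW+o\big(|x|^{\lambda-i}\big)\quad\text{as }|x|\to\infty\,.
\end{equation}
Moreover $D^2V(x)\ge\int|x-y|^{\lambda-2}d\mu(y)$. For a density $\rho$, H\"older's inequality and~\eqref{CLev} give $S[\rho]\le|B_r|^{1-q}+C\,\big(\int_{B_r(x)^c}\rho\big)^{q-N/(\lambda p)}$. Choosing $r$ small, we see that
\begin{equation}\label{convex}
S[\rho]\ge s>0\quad\Longrightarrow\quad D^2V\ge\kappa_0>0\quad\text{on }\R^N\,,
\end{equation}
where $\kappa_0$ depends only on $s$ and on the bound on $m_\lambda$.

\begin{proposition}\label{family}
There is an $M_*\in[0,1)$ such that a centered stationary state with an atom of mass $M$ exists if and only if $M_*\le M<1$. This state $\mu_M$ is unique and radial. The function $e(M):=\F[\mu_M]$ is negative and strictly increasing, and $e(M_*)=\min\F$.
\end{proposition}

For minimizers, uniqueness was proved in~\cite{CDDFH} if $\lambda\le4$ or $q\ge1-1/N$. Here we need all stationary states, and the proof takes three lemmas. The first one uses moving planes in the integral form of~\cite{CLO,Li}; see~\cite{CHVY} for the symmetry of bounded stationary states.

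\begin{lemma}\label{sym}
A centered stationary state is radial. In particular $a=0$.
\end{lemma}
\begin{proof}
Let $x^\tau$ be the reflection of $x$ in $\{x_1=\tau\}$. We have $V(x)-V(x^\tau)=2\,(x_1-\tau)\,Q(x,\tau)$ with the continuous function
$$
Q(x,\tau):=\int(\tau-y_1)\,\omega(y)\,d\mu(y)\,,\qquad\omega(y):=\int_0^1\big(s\,|x-y|^2+(1-s)\,|x^\tau-y|^2\big)^{\frac\lambda2-1}ds\,.
$$
If $0\le\tau\le x_1$, then $|x^\tau|\le|x|$. Hence, as $|x|\to\infty$ and uniformly in such $\tau$, the quotient $\omega(y)/\omega(0)$ tends to $1$ and is dominated by $C\jy^{\lambda-2}$. Since $\mu$ is centered, $Q/\omega(0)=\tau\,(1+o(1))+o(1)$. For any $\tau_0>0$ the set $\{(x,\tau):x_1\ge\tau\ge\tau_0,\ Q\le0\}$ is therefore compact.

Suppose that it is not empty, and let $(x,\tau)$ be one of its points with maximal $\tau$. By continuity, $V(y)\ge V(y^\tau)$ on $\Sigma:=\{y_1>\tau\}$. It follows that $a\notin\Sigma$ and, by~\eqref{EL}, that the reflected measure satisfies $\mu^\tau\ge\mu$ on $\Sigma$. Now $\int_\Sigma(y_1-\tau)\,d(\mu^\tau-\mu)=\tau>0$ and $\omega(y^\tau)=\omega(y)>0$ on $\Sigma$, so that
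$$
Q(x,\tau)=\int_\Sigma(y_1-\tau)\,\omega(y)\,d(\mu^\tau-\mu)(y)>0\,,
$$
a contradiction. Letting $\tau\to0$ we get $V(x)\ge V(x^0)$ for $x_1>0$. The direction is arbitrary, so $V$ is radial, and so is $\mu$.
\end{proof}

Let $K_\nu(r,s)$ be the average of $|x-y|^\nu$ over $|x|=r$, $|y|=s$, and $K:=K_\lambda-r^\lambda-s^\lambda$. This kernel vanishes if $rs=0$, and it is nonnegative because $K_\lambda\ge(r^2+s^2)^{\lambda/2}$. For a radial probability measure $\mu=\rho+M\delta_0$ we have
\begin{equation}\label{reduced}
\F[\mu]=E[\rho]-p\,S[\rho]\,,\qquad E[\rho]:=\frac1\lambda\,m_\lambda[\rho]+\frac1{2\lambda}\iint K(|x|,|y|)\,\rho(x)\,\rho(y)\,dx\,dy\,.
\end{equation}

\begin{lemma}\label{kernel}
Let $\lambda>4$. On $(0,\infty)^2$ the kernel $K$ is positive, of class $C^1$ and non-decreasing in each variable, and $\log K$ is a convex function of $(\log r,\log s)$.
\end{lemma}
\begin{proof}
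We first prove the same for $K_\nu$, $\nu>0$. Since $N\ge2$, this kernel is $C^1$, and it is monotone because $|x|^\nu$ is subharmonic. Write $K_\nu=(rs)^{\nu/2}\,k(\tau)$ with $\tau=\log(r/s)$. The function $y:=k'/k$ is odd and continuous. From $s\,\partial_s\log K_\nu=\nu/2-y$ we see that $y\le\nu/2$ and that $y\to\nu/2$ as $\tau\to\infty$. For $r\neq s$ the radial Laplacians of $K_\nu$ in $r$ and in $s$ coincide, which means that
$$
y'=b\,y\coth\tau-y^2-c\quad\text{for }\tau>0\,,\qquad b:=\nu+N-2>0\,,\quad c:=\tfrac\nu2\big(\tfrac\nu2+N-2\big)>0\,.
$$
If $y(\tau_0)\le0$ for some $\tau_0>0$, then $y<0$ on $(\tau_0,\infty)$, which is impossible. So $y>0$ for $\tau>0$. Next, $y''=(b\coth\tau-2y)\,y'-b\,y/\sinh^2\tau$. If $y'(\tau_0)\le0$, then $y'<0$ on $(\tau_0,\infty)$, in contradiction with $y\le\nu/2=y(\infty)$. Thus $y$ is increasing and $\log k$ is convex.

A radial $C^2$ function satisfies $h(r)-h(0)=r^2\int_0^1w(a)\,\Delta h(ar)\,da$ with the positive weight $w(a):=a^{N-1}\int_a^1t^{1-N}dt$. Using this in each variable, we obtain
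$$
K(r,s)=C\,r^2s^2\int_0^1\!\!\int_0^1w(a)\,w(a')\,K_{\lambda-4}(ar,a's)\,da\,da'
$$
with $C>0$. Integrals of log-convex functions are log-convex, and the lemma follows.
\end{proof}

The next lemma follows the strategy of~\cite{CCH}, where a competitor is written as the image of a stationary state and the Euler--Lagrange equation is combined with a convexity inequality. Here the transported measure is $\rho^q\,dx$ and the convexity is in $\log|x|$, in the spirit of the transport proof of the Pr\'ekopa--Leindler inequality.

\begin{lemma}\label{compare}
Let $\mu=\rho+M\delta_0$ and $\hat\mu=\hat\rho+\hat M\delta_0$ be distinct centered stationary states, and let $L$ be the constant in~\eqref{EL} for $\mu$. If $L\,(\hat M-M)\ge0$, then $\F[\mu]<\F[\hat\mu]$.
\end{lemma}
\begin{proof}
If $\lambda\le4$, then $I[\hat\mu-\mu]\ge0$ by a result of O.~Lopes~\cite{Lo}, extended to measures in the proof of~\cite[Theorem~27]{CDDFH}. By~\eqref{EL} and the strict concavity of $S$ we get $\F[\hat\mu]-\F[\mu]>L\,(\hat M-M)$.

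Let $\lambda>4$. With $r=|x|$, the pressure of $\rho$ is
$$
u(r)=L+\frac{r^\lambda}\lambda+\frac1\lambda\int K(r,|y|)\,\rho(y)\,dy\,.
$$
By monotonicity and homogeneity, $0\le r\,\partial_rK\le\lambda K$. Moreover $\rho\asymp r^{-\lambda p}$ at infinity, and near the origin either $\rho\asymp1$, or $\rho\asymp r^{-2p}$ with $2p<N$. Hence
\begin{equation}\label{power}
r^N\rho(r)^q\asymp\min\Big\{\int_{B_r}\rho^q\,,\int_{B_r^c}\rho^q\Big\}\,,
\end{equation}
and both sides vanish like powers of $r$ at $0$ and at $\infty$. The same holds for $\hat\rho$. Write $\hat\rho=\ell^{-N}\tilde\rho(\cdot/\ell)$ with $S[\tilde\rho]=S[\rho]$, and let $r\mapsto r\,e^{\phi(r)}$ be the increasing radial map which transports $\rho^q\,dx$ onto $\tilde\rho^q\,dx$. By~\eqref{power}, $1+r\phi'\asymp1$ and $|\phi|\le C\,(1+|\log r|)$, which justifies the integrations below. The same map transports $e^\psi\rho\,dx$ onto $\tilde\rho\,dx$, where
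\begin{equation}\label{psi}
pq\,\psi=-N\phi-\log(1+r\phi')\ge-\nabla\cdot(x\,\phi)\,.
\end{equation}
By Lemma~\ref{kernel} and $e^z\ge1+z$,
$$
e^{\psi(r)+\psi(s)}K\big(re^{\phi(r)},se^{\phi(s)}\big)\ge\big(1+\psi(r)+\psi(s)\big)K+\phi(r)\,r\,\partial_rK+\phi(s)\,s\,\partial_sK\,.
$$
Using also $e^\psi\ge1+\psi$ and $e^{\psi+\lambda\phi}\ge1+\psi+\lambda\phi$, we find
$$
E[\tilde\rho]-E[\rho]-L\,(\hat M-M)\ge\int\rho\,(u\,\psi+\phi\,r\,u')\,dx\ge-\int\nabla\cdot(x\,\phi\,\rho^q)\,dx=0\,.
$$
Consequently $\F[\hat\mu]\ge\ell^\lambda E[\rho]-p\,\ell^{N/p}S[\rho]$. Since $\lambda E[\rho]=\int\rho\,r\,u'\,dx=N\,S[\rho]$, the right side has a strict minimum at $\ell=1$, where it equals $\F[\mu]$. If $\F[\hat\mu]=\F[\mu]$, then $\ell=1$, $\phi$ is constant by equality in~\eqref{psi}, and $0=\psi+\lambda\phi=(\lambda-N/(pq))\,\phi$. Thus $\phi=0$ and $\hat\mu=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
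For $M\in[0,1)$ we minimize $\F$ over the weakly closed set of radial probability measures with $\mu(\{0\})\ge M$. A minimizer exists by coercivity and lower semicontinuity. Since $K\ge0$, moving singular mass to the origin lowers $\F$. So the minimizer is $\rho+M'\delta_0$, where $\rho$ minimizes~\eqref{reduced} under the constraint $\int\rho\le1-M$. As $s\mapsto s^q$ has infinite slope at $0$, the minimum is negative and $\rho>0$ almost everywhere. The variations $\rho\,(1+\epsilon h)$, with $h$ radial and bounded, give~\eqref{EL}, with $L=0$ if $M'>M$.

For $M=0$ we obtain a global minimizer, and we call $M_*$ the mass of its atom. Let $M\ge M_*$. If we had $M'>M$, then $L=0$ and, by Lemma~\ref{compare}, $\F[\rho+M'\delta_0]<\min\F$. Hence $M'=M$, which proves existence. The same lemma excludes stationary states with $M<M_*$ and gives uniqueness and monotonicity.
\end{proof}

\section{The Cauchy problem}\label{S3}

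We have no comparison principle for~\eqref{FP}. We therefore compare a solution $\rho$ with solutions of the local equation
\begin{equation}\label{frozen}
\mathcal L\sigma:=\partial_t\sigma-\Delta\sigma^q-\nabla\cdot(\sigma\,\nabla V)=0\,,\qquad V:=W*\rho\,.
\end{equation}
If a positive function $z$ has pressure $g$, then
\begin{equation}\label{press}
\mathcal Lz=-\,\frac{p\,z}g\,\big(\partial_tg+\Gamma(g,g-V)\big)\,,\qquad\Gamma(g,h):=\nabla g\cdot\nabla h-\tfrac1p\,g\,\Delta h\,.
\end{equation}
The bilinear form $\Gamma$ satisfies $\Gamma(W,W)=\gamma\,|x|^{2\lambda-2}$ with $\gamma:=1-\frac{N+\lambda-2}{\lambda p}>0$. We shall use Kato's inequality
\begin{equation}\label{kato}
\partial_t(z_1-z_2)_+-\Delta(z_1^q-z_2^q)_+-\nabla\cdot\big((z_1-z_2)_+\nabla V\big)\le\mathbf 1_{\{z_1>z_2\}}\,(\mathcal Lz_1-\mathcal Lz_2)
\end{equation}
and the classical theory of uniformly parabolic equations~\cite{LSU,Am}. We also need one result on singular equations, see~\cite{DiB} and~\cite[Appendix~B]{DGV}: \emph{bounded nonnegative solutions of~\eqref{frozen} have an interior modulus of continuity which depends only on $N$, $q$ and local bounds on $\sigma$ and $\nabla V$}.

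The \emph{flux} of $\rho\in\D$ is the distribution $j:=\nabla\rho^q+\rho\,\nabla V$. Its \emph{dissipation} is $D[\rho]:=\int|v|^2\rho\,dx$ if $j=\rho\,v$, and $+\infty$ otherwise. Note that $\|j\|_{\LL^1}\le\sqrt D$, so that $\rho^q\in\mathrm W^{1,1}(\R^N)$ if $D<\infty$. Let us test $j$ with $x\,\chi(x/R)$, where $0\le\chi\le1$, $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. By~\eqref{Vinf} and~\eqref{CLev}, for large $R$,
\begin{equation}\label{tail}
\frac12\int_{B_{2R}^c}|x|^\lambda\rho\le C\int_{B_R^c}\rho^q+\sqrt D\,\Big(\int_{B_R^c}|x|^2\rho\Big)^{1/2}\le\epsilon_R\,\big(1+\sqrt D\,\big)\,,
\end{equation}
where $\epsilon_R\to0$ as $R\to\infty$, uniformly if $m_\lambda$ is bounded. This also holds on a ball, because the boundary term has a favorable sign.

\begin{proposition}\label{cauchy}
Let $\rin\in\D$ and let $\rho^n$ solve the no-flux problems on $B_{R_n}$, with data as in the definition of a solution. Then $(\rho^n)$ is relatively compact in $C_{\rm loc}([0,\infty);\LL^1)$. If $\rho^n\to\rho$, the following holds.
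\begin{enumerate}
\item[(a)] We have $\partial_t\rho=\nabla\cdot j$ in the sense of distributions. The mass and the center of mass are constant, and $\sup_tm_\lambda[\rho(t)]$ is bounded in terms of $m_\lambda[\rin]$.
\item[(b)] The functions $\F[\rho^n(\cdot)]$ converge in $\LL^1_{\rm loc}$ to a non-increasing function $\E$ with $\E(0)=\F[\rin]$. For all $t$ we have $\F[\rho(t)]\le\E(t)$, with equality for almost every $t$, and $\int_s^tD\le\E(s)-\E(t)$.
\item[(c)] For every $\sigin\in\X$ there is a classical solution $\sigma$ of~\eqref{frozen} with datum $\sigin$ and constant mass, such that
\begin{equation}\label{contr}
\int\big(\rho(t)-\sigma(t)\big)_\pm\,dx\le\int(\rin-\sigin)_\pm\,dx\quad\text{for all }t\ge0\,.
\end{equation}
There are $C$ and $R$ such that $\sigma\le C\,|x|^{-\lambda p}$ for $|x|\ge R$ and all $t\ge0$. On each interval $[0,T]$ we have $\sigma\asymp\jx^{-\lambda p}$ and $|\nabla\sigma|\le C_T\,\sigma/\jx$. If $\sigin$ is regular, then $|x|^{\lambda p}\sigma\to(\lambda pq)^p$ as $|x|\to\infty$, uniformly on $[0,T]$.
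\end{enumerate}
\end{proposition}

We call $\sigma$ a \emph{companion} of $\rho$. By~\eqref{contr}, companions approximate $\rho$ in $\LL^1$ uniformly for all times. The properties of $\rho$, $\E$ and $\sigma$ listed above are invariant under translations, which allows us to center a solution. The approximation by balls is borrowed from~\cite{CGV,CFG}.

\begin{proof}
\emph{Step 1. The problems on balls.} Let $V^n:=W*\rho^n$. As long as $\rho^n$ lies between two positive constants, the problem is uniformly parabolic with a conormal boundary condition, and the nonlocal coefficient is of lower order. It then has a classical solution. Since $\partial_\nu V^n>0$ on the boundary, the maximum of $\rho^n$ is interior and grows at most exponentially. Two integrations by parts then bound $\partial_tV^n$. If $u$ is the pressure, $h:=u-V^n$ solves $\partial_th=\frac1pu\,\Delta h-\nabla u\cdot\nabla h-\partial_tV^n$ with Neumann conditions, so $u$ is bounded on bounded time intervals. Hence $\rho^n$ is global. The same argument gives a global solution $\sigma^n$ of~\eqref{frozen} on $B_{R_n}$ with potential $V^n$, no flux, and datum $\sigin$. By~\eqref{kato}, the pair $(\rho^n,\sigma^n)$ satisfies the analogue of~\eqref{contr}.

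We have $\frac d{dt}\F[\rho^n]=-D_n$, where $D_n$ is the dissipation on the ball. Thus $I[\rho^n]$, $S[\rho^n]$ and $\int_0^\infty D_n$ are bounded. Since $\frac d{dt}m_2\le2N\,S$, the center of mass and therefore $m_\lambda[\rho^n]$ are bounded on $[0,T]$. The fluxes are bounded in $\LL^2_t\LL^1_x$, so $\rho^n$ is H\"older continuous in time when tested with Lipschitz functions. With the moment bound, this shows that $\nabla V^n$ and $D^2V^n$ are locally H\"older continuous in $(t,x)$, uniformly in $n$.

\smallskip\noindent\emph{Step 2. Barriers on $[0,T]$.} Let $u^n$ be the pressure of $\sigma^n$, and $u^{\rm in}$ that of $\sigin$. The boundary condition is $\partial_\nu(u^n-V^n)=0$. Let $a\in(0,1)$ be such that $u^{\rm in}\ge aW$ near infinity, and put $g:=a\,(W-R^\lambda/\lambda)$. If $R$ is large, then by~\eqref{Vinf}
$$
-\Gamma(g,g-V^n)\ge\Gamma(aW,V^n-aW)=\big(a\,(1-a)\,\gamma+o(1)\big)\,|x|^{2\lambda-2}>0\quad\text{for }|x|\ge R\,,
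$$
and $\partial_\nu(g-V^n)<0$ on $\partial B_{R_n}$. By~\eqref{press} and the maximum principle,
\begin{equation}\label{low}
u^n\ge a\,(W-R^\lambda/\lambda)\quad\text{for }|x|\ge R\,.
\end{equation}
The maximum principle on $B_{2R}$ now gives $\sigma^n\le C_T\jx^{-\lambda p}$.

Choose $b\ge1$ with $u^{\rm in}<b\,\jx^\lambda$. For $g=b'\jx^\lambda$ with $b\le b'\le2b$, the function $\Gamma(g,g-V^n)$ is positive near infinity, hence larger than some $-C_1<0$, and $\partial_\nu(g-V^n)>0$ on $\partial B_{R_n}$. Therefore $u^n\le(b+C_1t)\jx^\lambda$ for $t\le b/C_1$, and the equation is locally uniformly parabolic near $t=0$. Using the interior modulus of continuity for later times, we find that a subsequence of $(\sigma^n)$ converges locally uniformly and in $C([0,T];\LL^1)$ to a function $\sigma$ of constant mass.

Let $t_0\in(0,T]$. Since $\sigma(t_0)\not\equiv0$, we have $\sigma^n\ge c>0$ on some cylinder $[t_1,t_0]\times\overline{B_r(x_0)}$ for large $n$. On an arbitrary annulus $r<|x-x_0|<r'$, consider
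$$
z:=\epsilon\,(t-t_1)^p\,\big(|x-x_0|^{-N}-r'^{-N}\big)^{1/q}\,.
$$
We have $\Delta z^q\ge c\,\epsilon^q(t-t_1)^{p-1}$, while the other terms in $\mathcal Lz$ are $O\big(\epsilon\,(t-t_1)^{p-1}\big)$. For small $\epsilon$ we deduce that $\sigma^n\ge z$. Hence $\sigma$ is positive on $[0,T]\times\R^N$.

Now let $a>1$ be such that $u^{\rm in}<aW$ near infinity, and fix $k$ with $(N+\lambda-2)/p<k<\lambda$. For $i,l\in\{k,\lambda\}$ we have
$$
\Gamma\big(|x|^i,|x|^l\big)=l\,\big(i-\tfrac{N+l-2}p\big)\,|x|^{i+l-2}>0\,,
$$
and $\Gamma(|x|^i,aW-V^n)>0$ outside a large ball $B_R$. By bilinearity, $g:=aW+b\,|x|^k$ satisfies $\Gamma(g,g-V^n)>0$ there for every $b\ge0$, and $\partial_\nu(g-V^n)>0$ on $\partial B_{R_n}$. Since $\sigma$ is positive, we can choose $b$ such that $g>u^n$ on $[0,T]\times\partial B_R$ for large $n$. Then
\begin{equation}\label{up}
u^n\le aW+b\,|x|^k\quad\text{for }|x|\ge R\,.
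\end{equation}
This proves that $\sigma\asymp\jx^{-\lambda p}$. If $\sigin$ is regular, $a$ can be taken arbitrarily close to $1$ in~\eqref{low} and~\eqref{up}, which gives the precise tail.

\smallskip\noindent\emph{Step 3. The limit.} By Step~1, $\rho^n$ is uniformly close to $\sigma^n$ in $\LL^1$ if $\sigin$ is close to $\rin$ and $n$ is large. Hence $(\rho^n)$ is relatively compact. Assume that $\rho^n\to\rho$. The equations and~\eqref{contr} pass to the limit, and $\sigma$ is classical because it is positive. For $R\ge1$, the functions $R^{\lambda p}\sigma(R^{2-\lambda}t,Rx)$ solve~\eqref{frozen} with the potential $R^{-\lambda}V(R^{2-\lambda}t,Rx)$. On $\{1<|x|<4\}$ they lie between two positive constants, and their data and potentials are bounded in $C^2$. Local gradient estimates for uniformly parabolic equations give $|\nabla\sigma|\le C_T\,\sigma/\jx$.

By Helly's theorem, $\F[\rho^n(t)]\to\E(t)$ for all $t$ along a subsequence. Lower semicontinuity gives $\F[\rho(t)]\le\E(t)$ and $D[\rho(t)]\le\liminf D_n(t)$, and Fatou's lemma gives the dissipation inequality. For almost every $t$, $D_n(t)$ is bounded along a further subsequence. By~\eqref{tail}, this subsequence of $\rho^n(t)$ converges in $\LL^1_\lambda$, so $\F[\rho(t)]=\E(t)$. This identifies $\E$ almost everywhere and proves~(b).

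Since $\rho^q\in\mathrm W^{1,1}$ and $\nabla W$ is odd, $\int j\,dx=0$ for almost every $t$. The center of mass is therefore constant, and the bound on $I$ gives~(a). Finally, the center of mass of $\rho^n$ converges uniformly on $[0,T]$. For $n\ge n(T)$ the bound on $m_\lambda[\rho^n]$ is thus independent of $T$, and so is the radius $R$ in~\eqref{low}.
\end{proof}

\begin{proposition}\label{unique}
A regular datum has only one solution, and this solution is classical.
\end{proposition}
\begin{proof}
By~\eqref{contr} with $\sigin=\rin$, any solution coincides with its companion. Let $\rho_1$, $\rho_2$ be two solutions with potentials $V_1$, $V_2$, and $Y_k:=\int\jx^k|\rho_1-\rho_2|\,dx$. We integrate~\eqref{kato}, with the potential $V_1$, against $\jx^2$. Errors due to a cut-off vanish because $\rho_i^q$ and $|x|^\lambda\rho_i$ are integrable. We get
$$
Y_2'\le2N\int|\rho_1^q-\rho_2^q|-2\int|\rho_1-\rho_2|\,x\cdot\nabla V_1+\int\jx^2\,\big|\nabla\cdot\big(\rho_2\nabla(V_1-V_2)\big)\big|\,.
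$$
For $i=1,2$ we have $|D^i(V_1-V_2)|\le C\,\jx^{\lambda-i}\,Y_{\lambda-1}$. Since $|\nabla\rho_2|\le C_T\,\rho_2/\jx$, the last term is at most $C_TY_{\lambda-1}$. By concavity, $|\rho_1^q-\rho_2^q|\le\rho_2^{q-1}|\rho_1-\rho_2|$, and
$$
N\rho_2^{q-1}-x\cdot\nabla V_1=\Big(\frac N{\lambda pq}-1+o(1)\Big)|x|^\lambda\quad\text{as }|x|\to\infty\,.
$$
The leading coefficient is negative precisely because $q>N/(N+\lambda)$. Hence $Y_2'\le-c\,Y_\lambda+C_TY_{\lambda-1}\le C_T'\,Y_2$, and $Y_2\equiv0$.
\end{proof}

\section{Convergence to a stationary state}\label{S4}

In this section $\rho$ is a centered solution. We first identify the limits of sequences with vanishing dissipation.

\begin{lemma}\label{PS}
Let $\rho_n\in\D$ be centered, with $m_\lambda[\rho_n]$ bounded and $D[\rho_n]\to0$. Along a subsequence, $\rho_n\rightharpoonup\mu$ and $\F[\rho_n]\to\F[\mu]$, where $\mu$ is either $\delta_0$ or one of the measures $\mu_M$.
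\end{lemma}
\begin{proof}
By~\eqref{tail} we may assume that $\rho_n\rightharpoonup\mu$ with convergence of $m_\lambda$. Then $\mu$ is centered, $I[\rho_n]\to I[\mu]$, and $V_n:=W*\rho_n\to V:=W*\mu$ in $C^1_{\rm loc}$. The functions $w_n:=\rho_n^q$ satisfy
\begin{equation}\label{wn}
\nabla w_n+w_n^{1/q}\,\nabla V_n\to0\quad\text{in }\LL^1\,.
\end{equation}
They are bounded in $\mathrm W^{1,1}$ and tight by~\eqref{CLev}. So we may assume that $w_n\to w$ in $\LL^1$ and almost everywhere. By Fatou's lemma, $\bar\rho:=w^{1/q}\le\mu$.

Let $\Phi(s):=\int_0^s(1+t^{1/q})^{-1}dt$, which is bounded. Multiplying~\eqref{wn} by $\Phi'(w_n)$, we find $\nabla\Phi(w)=-\frac{\bar\rho}{1+\bar\rho}\,\nabla V$. Thus $w$ is continuous with values in $[0,\infty]$. On a component of the open set $\Omega:=\{0<w<\infty\}$, the pressure of $\bar\rho$ equals $V+c$ for some constant $c$. This component is open and closed in $\{V+c>0\}$. The latter set is the complement of a compact convex set, so it is connected and coincides with the component. In particular, $\Omega$ has at most one component. If $\Omega$ is empty, then $w=0$. Otherwise, by continuity, $w=\infty$ on $\{V+c\le0\}$. This set has measure zero and, by strict convexity, it contains at most the minimum point $a$ of $V$. Hence $\bar\rho$ satisfies~\eqref{EL}.

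In both cases $\nabla w+\bar\rho\,\nabla V=0$ in the sense of distributions, since a point is removable for $\mathrm W^{1,1}$ if $N\ge2$. On the other hand,~\eqref{wn} gives $\nabla w+\mu\,\nabla V=0$. Therefore $\mu-\bar\rho$ is carried by $\{\nabla V=0\}=\{a\}$. So $\bar\rho$ is the absolutely continuous part of $\mu$, the energies converge, and Proposition~\ref{family} applies.
\end{proof}

We have $\F[\delta_0]=0$. The next lemma rules out a collapse of the whole mass, whatever the initial energy.

\begin{lemma}\label{negative}
We have $\E(\infty):=\lim_{t\to\infty}\E(t)<0$.
\end{lemma}
\begin{proof}
Assume that $\E\ge0$, so that $p\,S\le I/(2\lambda)$ for almost every $t$. Then
$$
m_2'=-2\int x\cdot j\,dx=2N\,S-I\le-\Big(1-\frac N{\lambda p}\Big)\,I\le-c\,m_2^{\lambda/2}\,.
$$
Hence $\int_t^\infty I\le C\,m_2(t)\le C\,(1+t)^{-2/(\lambda-2)}$. Since $\E$ is monotone and $\E\le I/(2\lambda)$ almost everywhere,
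$$
\Big(\int_{2t}^{4t}\sqrt D\Big)^2\le2t\,\E(2t)\le\frac1\lambda\int_t^\infty I\le C\,t^{-2/(\lambda-2)}\,.
$$
Summing over dyadic intervals, we see that $f:=\sqrt D+I$ is integrable on $(0,\infty)$. So is $S[\rho(t)]$. We shall contradict this by showing that a fixed amount of mass stays diffuse.

Let $\chi\in C_c^\infty$, $0\le\chi\le1$, be equal to $1$ on a ball $B_R$, $R\ge1$, which contains half of the mass at all times. Put $g:=1+W*(\chi\rho)$. Then $g\asymp\jx^\lambda$, $|\nabla g|\le C\,g$ and, by the equation, $|\partial_tg|\le C\sqrt D\,g$. Moreover
$$
\Gamma(g,g-V)=-\int\big(1-\chi(y)\big)\,\Gamma\big(g,W(\cdot-y)\big)\,\rho(y)\,dy\,.
$$
At infinity $g$ and $\nabla g$ behave like $W$ and $\nabla W$ times $\int\chi\rho$. Since $\gamma>0$, there is a $C_1$ such that $\Gamma(g,W(\cdot-y))\ge0$ for $|x|\ge C_1\jy$. For the other values of $x$ we have $|\Gamma(g,W(\cdot-y))|\le C\,g\,\jy^{\lambda-1}$. Thus $\Gamma(g,g-V)\le C\,m_\lambda\,g\le C\,I\,g$. By~\eqref{press}, the function $z$ with pressure $g$ satisfies $\mathcal Lz\ge-C\,f\,z$. For a companion $\sigma$, we write $\min\{\sigma,z\}=\sigma-(\sigma-z)_+$ and deduce from~\eqref{kato} that
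$$
\frac d{dt}\int\min\{\sigma,z\}\,dx\ge-C\,f\int\min\{\sigma,z\}\,dx\,,
$$
with $C$ independent of $\sigma$. We integrate in time and let $\sigin\to\rin$ in $\LL^1$. This gives $\int\min\{\rho,z\}\,dx\ge c>0$ for all $t$. Since $z$ is bounded, $S[\rho(t)]$ is bounded away from zero, a contradiction.
\end{proof}

The function $S[\rho(t)]$ is continuous and positive, and $p\,S\ge-\E$. By Lemma~\ref{negative} and~\eqref{convex}, there is a $\kappa_0>0$ such that $D^2V\ge\kappa_0$ on $[0,\infty)\times\R^N$. In particular, the solution of
\begin{equation}\label{traj}
X'=-\nabla V(t,X)\,,\qquad X(0)=0\,,
\end{equation}
is bounded. Large values of a companion occur only near this trajectory.

\begin{lemma}\label{local}
For any companion $\sigma$ there are $C$, $k>0$ such that
$$
\sigma(t,x)\le C\max\big\{|x-X(t)|^{-kp},|x-X(t)|^{-\lambda p}\big\}\quad\text{if}\quad|x-X(t)|\ge2\,e^{-\kappa_0t/2}\,.
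$$
\end{lemma}
\begin{proof}
For $k\ge\lambda$ and $R>0$, let $G(s):=s^k$ if $s\le R$ and $G(s):=R^k+\frac k\lambda R^{k-\lambda}(s^\lambda-R^\lambda)$ if $s\ge R$. This function is convex and $C^1$, with $G/G'=s/k$ for $s\le R$ and $G/G'\le s/\lambda$ for all $s$. With $s:=|x-X(t)|$ and $r:=e^{-\kappa_0t/2}$, put $g:=a\,(G(s)-G(r))$. If $a$ is small, the pressure $u$ of $\sigma$ is larger than $g$ at $t=0$, and also outside a fixed ball for all $t$.

At a first contact point we would have $s>r$, $\partial_tu\le\partial_tg$, $\nabla u=\nabla g$ and, because $g$ is convex in $x$, $\Delta u\ge0$. Using~\eqref{press} and $r\,G'(r)\le s\,G'(s)$, and dividing by $a\,G'(s)$, we would get
$$
0\le-\,\frac{x-X}s\cdot\big(\nabla V(x)-\nabla V(X)\big)+\frac{\kappa_0}2\,s+\frac{G(s)}{p\,G'(s)}\,\Delta V(x)+a\,G'(s)\,.
$$
By~\eqref{Vinf} we can choose $R$, independently of $k$, such that the sum of the first three terms is at most $-\gamma\,s^{\lambda-1}/2$ for $s\ge R$. Next we choose $k$ so large that it is at most $-\kappa_0\,s/4$ for $s\le R$. For small $a$ the right side is then negative. Hence $u>g$ everywhere, and $u\ge a\,G(s)/2$ if $s\ge2r$.
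\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
In view of Propositions~\ref{family},~\ref{cauchy} and~\ref{unique}, only the convergence remains to be shown. Let $t_n\to\infty$. There are $s_n\in[t_n,t_n+1]$ with $D[\rho(s_n)]\to0$ and $\F[\rho(s_n)]=\E(s_n)$. Since $\int_{t_n}^{s_n}\|j\|_{\LL^1}\,dt\to0$, the sequences $\rho(t_n)$ and $\rho(s_n)$ have the same weak limits. By Lemmas~\ref{PS} and~\ref{negative}, a subsequence converges to some $\mu_M$ with $e(M)=\E(\infty)$. As $e$ is strictly increasing, this determines $M=M_\infty$, and $\rho(t)\rightharpoonup\mu_M$.

It follows that $\nabla V(t,0)\to0$ and, by uniform convexity, that $X(t)\to0$. By Lemma~\ref{local}, a companion is bounded and equicontinuous on compact subsets of $\R^N\setminus\{0\}$ for large $t$, with uniformly small tails. It is therefore relatively compact in $\LL^1(\R^N\setminus B_r)$. By~\eqref{contr} so is $\rho(t)$, and thus $\rho(t)\to\rho_M$ in this space. H\"older's inequality on $B_r$ and~\eqref{CLev} give $S[\rho(t)]\to S[\rho_M]$. From $\F[\rho(t)]\le\E(t)\to e(M)$ we then get $I[\rho(t)]\to I[\mu_M]$. Hence $|x-y|^\lambda$ is uniformly integrable for $\rho(t)\otimes\rho(t)$ as $t\to\infty$. Restricting $y$ to a large ball, we obtain the convergence of $m_\lambda$.
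\end{proof}

\section{The threshold for concentration}\label{S5}

\subsection{The case $q\ge1-2/N$}
We compare the level sets of a companion with those of a Barenblatt profile. This is a version of the symmetrization method of~\cite{Ta,Va}, and it covers the endpoint $q=1-2/N$.

\begin{proposition}\label{bounded}
If $q\ge1-2/N$, then every companion is bounded on $[0,\infty)\times\R^N$.
\end{proposition}
\begin{proof}
Fix $k_0>\|\sigin\|_{\LL^\infty}$ and $R$ such that $\{\sigma(t)\ge k_0\}\subset B_R$ for all $t$. Let $\Lambda$ be the supremum of $\Delta V$ on $[0,\infty)\times B_R$, and let $\bar\sigma$ have pressure $\epsilon+\Lambda\,|x|^2/(2N)$. We define
$$
H(k,t):=\int\big(\sigma(t)-k\big)_+dx\,,\qquad\bar H(k):=\int(\bar\sigma-k)_+\,dx\,,\qquad\bar v(k):=|\{\bar\sigma>k\}|=-\bar H'(k)\,.
$$
Since $2p\ge N$, the function $|x|^{-2p}$ is not integrable at the origin, and we can choose $\epsilon>0$ with $\bar H(k_0)>\int\sigin dx$. With the isoperimetric constant $c_N:=N|B_1|^{1/N}$, the identity $\nabla\bar\sigma^q=-\Lambda\,x\,\bar\sigma/N$ reads
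\begin{equation}\label{baren}
q\,k^{q-1}\,\frac{c_N^2\,\bar v(k)^{2-2/N}}{\bar H''(k)}=\Lambda\,k\,\bar v(k)\quad\text{for }0<k<\bar\sigma(0)\,.
\end{equation}
We claim that $H\le\bar H$ for $k\ge k_0$, which gives $\sigma\le\bar\sigma(0)$.

Otherwise, for some $T$ and $\eta>0$, the function $H-\bar H-\eta\,t$ has a positive maximum on $[k_0,\infty)\times[0,T]$, at a point $(k,t)$ with $k>k_0$ and $t>0$. The convex function $H(\cdot,t)$ is touched from above at $k$ by a $C^1$ function. Hence $|\{\sigma=k\}|=0$ and $|\{\sigma>k\}|=\bar v(k)$. This number is positive since $H(k,t)>0$, so $k<\bar\sigma(0)$. Moreover
\begin{equation}\label{touch}
\eta\le\partial_tH=\int_{\{\sigma>k\}}\Delta\sigma^q+k\int_{\{\sigma>k\}}\Delta V\le\int_{\{\sigma>k\}}\Delta\sigma^q+\Lambda\,k\,\bar v(k)\,.
\end{equation}
Let $\zeta_h(s):=(h-|s-k|)_+/h^2$. The integral $\int\zeta_h(\sigma)\,dx$ is the second difference quotient of $H(\cdot,t)$ at $k$, so it is at most $\bar H''(k)+o(1)$ as $h\to0$. By the coarea formula and the isoperimetric inequality, $\int\zeta_h(\sigma)|\nabla\sigma|\,dx\ge c_N\,\bar v(k)^{1-1/N}+o(1)$. The Cauchy--Schwarz inequality and~\eqref{baren} yield
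$$
-\int_{\{\sigma>k\}}\Delta\sigma^q=\lim_{h\to0}\int q\,\sigma^{q-1}\zeta_h(\sigma)\,|\nabla\sigma|^2\,dx\ge\Lambda\,k\,\bar v(k)\,,
$$
in contradiction with~\eqref{touch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}. Part (1)]
For $t\ge1$ a companion is bounded and locally equicontinuous, with uniform tails, so it is relatively compact in $\LL^1\cap\LL^\infty$. By~\eqref{contr}, $\rho(t)$ is relatively compact in $\LL^1$. Hence $M_\infty=0$, and therefore $M_*=0$. A solution with a regular datum is its own companion, so it converges uniformly and its limit is bounded.
\end{proof}

\subsection{The case $q<1-2/N$}
From now on $\beta:=N(1-q)-2>0$. The next lemma is a local mass estimate in the style of~\cite{HP}, on balls which shrink with the flow.

\begin{lemma}\label{persist}
If a solution satisfies $D^2V\ge\kappa_0>0$ for $t\ge t_0$, then for all $a\in\R^N$ and $r>0$
$$
M_\infty\ge\int_{B_r(a)}\rho(t_0)\,dx-C\,\frac{r^\beta}{\kappa_0}\,,
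$$
where $C$ depends only on $N$ and $q$.
\end{lemma}
\begin{proof}
Let $Z'=-\nabla V(t,Z)$, $Z(t_0)=a$, and $r(t):=r\,e^{-\kappa_0(t-t_0)}$. Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\phi:=\zeta(|x-Z|/r(t))$. Then
$$
\partial_t\phi-\nabla V\cdot\nabla\phi=\frac{-\zeta'}{r(t)\,|x-Z|}\,\Big((x-Z)\cdot\big(\nabla V(x)-\nabla V(Z)\big)-\kappa_0\,|x-Z|^2\Big)\ge0\,.
$$
By H\"older's inequality, $\frac d{dt}\int\phi\,\rho\ge\int\rho^q\Delta\phi\ge-C\,r(t)^\beta$. We integrate in time. Since $r(t)\to0$, Theorem~\ref{T1} gives $\limsup_{t\to\infty}\int\phi\,\rho\le M_\infty$.
\end{proof}

This bounds $M_\infty$ from below, while the energy bounds it from above.

\begin{lemma}\label{stable}
Let $\rho^k$ be solutions with data bounded in $\LL^1_\lambda$, with energies $\E^k$ and limiting atoms $M_\infty^k$. Assume that, for some times $t_k\ge0$, $\rho^k(t_k)$ converges weakly to a translate of $\mu_M$ and $\limsup\E^k(t_k)\le e(M)$. Then $M^k_\infty\to M$.
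\end{lemma}
\begin{proof}
From $e(M^k_\infty)\le\E^k(t_k)$ and the strict monotonicity of $e$ we get $\limsup M_\infty^k\le M$. Since $e(M)<0$,~\eqref{convex} provides a $\kappa_0$ which is valid for all large $k$ and all $t\ge t_k$. By Lemma~\ref{persist}, $\liminf M_\infty^k\ge M-C\,r^\beta/\kappa_0$ for every $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}. Part (2)]
\emph{Step 1. Continuity.} Let $\rin$ be regular, with solution $\rho$, and let $\rho^k$ be any solutions whose data tend to $\rin$ in $\D$. For each $k$ we pick a solution on a ball of radius at least $k$ which is within $1/k$ of $\rho^k$ in $C([0,k];\LL^1)$, whose datum is within $1/k$ of $\rho^k(0)$ in $\LL^1_\lambda$, and whose energy is within $1/k$ of $\E^k$ in $\LL^1(0,k)$. Propositions~\ref{cauchy} and~\ref{unique}, applied to this sequence, show that
\begin{equation}\label{cont}
\rho^k\to\rho\quad\text{in }C_{\rm loc}([0,\infty);\LL^1)\,,\qquad\E^k\to\E\quad\text{in }\LL^1_{\rm loc}\,.
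\end{equation}
By monotonicity, $\E^k(t)\to\E(t)$ at all points of continuity $t>0$. If $t_k\to\infty$ slowly enough, Lemma~\ref{stable} applies and gives $M_\infty^k\to M_\infty$.

\smallskip\noindent\emph{Step 2. Range.} Let $M_*\le M<1$. As $r\to0$, the densities $\rho_M+M\,|B_r|^{-1}\mathbf 1_{B_r}$ converge weakly to $\mu_M$ and their energies tend to $e(M)$. By density there are regular data with the same two properties. Lemma~\ref{stable} with $t_k=0$ shows that the values of $M_\infty$ on regular data are dense in $[M_*,1)$. Regular data form a convex set, so by Step~1 these values form an interval.

\smallskip\noindent\emph{Step 3. Genericity.} In the situation of Step~1, choose a point of continuity $T>0$ with $\E(T)<0$. For $t\ge T$ we have $p\,S[\rho^k(t)]\ge-\E^k(T)$, and on $[0,T]$ we have $S[\rho^k]\to S[\rho]>0$ uniformly by~\eqref{cont}. The sequence $(\rho^k)$ was arbitrary. By~\eqref{convex}, there are thus an open neighborhood $\mathcal N\subset\D$ of $\rin$ and a $\kappa_0>0$ such that every solution starting in $\mathcal N$ has $D^2V\ge\kappa_0$ for all times. By Lemma~\ref{persist}, $M_\infty>0$ for data in the open set
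$$
\Big\{h\in\mathcal N\,:\,\int_{B_r}h\,dx>C\,r^\beta/\kappa_0\ \text{ for some }r>0\Big\}\,.
$$
This set contains $(1-\epsilon)\,\rin+\epsilon\,|B_r|^{-1}\mathbf 1_{B_r}$ for small $\epsilon$ and $r<r(\epsilon)$, so $\rin$ lies in its closure. The union of these sets over all regular data is open and dense.
\end{proof}

\section{Profile and rate of concentration}\label{S6}

We follow the concentrating mass in the frame given by the linearized drift. In this frame both the diffusion and the remaining drift are integrable in time.

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2} we have $\beta>0$. Let $X$ be given by~\eqref{traj} and let
$$
A'=-D^2V(t,X)\,A\,,\qquad A(0)=\mathrm{Id}\,.
$$
We know that $X(t)\to0$, so $D^2V(t,X)\to D^2(W*\mu_M)(0)=\kappa\,\mathrm{Id}$. For every $\epsilon>0$ there is therefore a $t_0$ such that $A_s(t):=A(t)A(s)^{-1}$ satisfies
\begin{equation}\label{As}
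|A_s(t)|\le e^{-(\kappa-\epsilon)(t-s)}\,,\qquad|A_s(t)^{-1}|\le e^{(\kappa+\epsilon)(t-s)}\qquad\text{for }t\ge s\ge t_0\,.
\end{equation}
This gives the stated behavior of $A$. The function $f(t,z):=\det A\,\rho(t,X+Az)$ solves
\begin{equation}\label{f}
\partial_tf=\nabla\cdot(\mathcal G\,\nabla f^q)+\nabla\cdot(f\,b)\,,
\end{equation}
where
$$
\mathcal G:=(\det A)^{1-q}\,(A^{\mathsf T}A)^{-1}\,,\qquad b:=A^{-1}\big(\nabla V(X+Az)-\nabla V(X)-D^2V(X)\,Az\big)\,.
$$
We fix $\epsilon$ so small that $N(1-q)(\kappa-\epsilon)>2\,(\kappa+\epsilon)$ and $(1+\theta)(\kappa-\epsilon)>\kappa+\epsilon$. Then, for some $c>0$ and for $z$ in any bounded set,
\begin{equation}\label{small}
|\mathcal G|\le C\,e^{-ct}\,,\qquad|b|\le C\,e^{-ct}|z|^{1+\theta}\,,\qquad|\nabla b|\le C\,e^{-ct}\,.
\end{equation}

\smallskip\noindent\emph{Step 1. The weak limit.} By~\eqref{f} and~\eqref{small}, $\frac d{dt}\int\phi\,f\,dz$ is integrable in time for every $\phi\in C_c^2$. So $f(t)$ converges vaguely to a measure $U$. Compact sets in $z$ shrink to the origin in $x$, hence $U(\R^N)\le M$. For the opposite inequality, we replace $A$ by $A_s$ with $s\ge t_0$. By~\eqref{As}, the bounds~\eqref{small} then hold for $|z|\le1$ with $t-s$ in place of $t$ and with $C$ independent of $s$. Testing with $\zeta(|z|/r)$, where $r\le1/2$ and $\zeta$ is as in Lemma~\ref{persist}, we obtain
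$$
U(\R^N)\ge\int_{B_r(X(s))}\rho(s)\,dx-C\,\big(r^\beta+r^\theta\big)\,.
$$
Letting first $s\to\infty$ and then $r\to0$ gives $U(\R^N)=M$.

\smallskip\noindent\emph{Step 2. An upper bound.} Let $\sigma$ be a companion and $h(t,z):=\det A\,\sigma(t,X+Az)$. Note that $(\log\det A)'=-\Delta V(t,X)\le-N\kappa_0$. Let $x$ be a maximum point of $\sigma(t)$ and assume that $\det A\,\sigma(t,x)\ge1$. Then $\sigma(t,x)\ge e^{N\kappa_0t}$, and Lemma~\ref{local} gives $|x-X|\le C\,e^{-c't}$ with $c'>0$. At this point
$$
\partial_t\log(\det A\,\sigma)\le\Delta V(t,x)-\Delta V(t,X)\le C\,e^{-c'\theta t}\,.
$$
Hence $h$ is bounded on $[0,\infty)\times\R^N$.

\smallskip\noindent\emph{Step 3. Strong convergence.} The function $h$ is a bounded classical solution of~\eqref{f}. We double the variables as in~\cite{Kr}. For a standard mollifier $\eta_\delta$, $\delta\le1$, and $0\le\phi\in C_c^2$, let
$$
Q_\delta(t):=\iint|h(t,z)-h(t,z')|\,\eta_\delta(z-z')\,\phi(z)\,dz\,dz'\,.
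$$
The matrix $\mathcal G$ does not depend on $z$. So, by Kato's inequality at fixed $z-z'$, the contribution of the diffusion to $Q_\delta'$ is at most $C\,|\mathcal G|$. After an integration by parts, the drift produces the term $(b(z)-b(z'))\cdot\nabla\eta_\delta(z-z')$, and terms with $b$ or $\nabla\cdot b$ in which $\eta_\delta$ is not differentiated. The integral $\int|z|\,|\nabla\eta_\delta|\,dz$ does not depend on $\delta$. By~\eqref{small}, $Q_\delta'\le C\,e^{-ct}$ uniformly in $\delta$, and $Q_\delta(t)\le Q_\delta(s)+C\,e^{-cs}$ for $t\ge s$. Thus $Q_\delta\to0$ as $\delta\to0$, uniformly in $t$, and $h(t)$ is relatively compact in $\LL^1_{\rm loc}$.

By~\eqref{contr} the same is true of $f(t)$. Therefore $U\in\LL^1$ and $f(t)\to U$ in $\LL^1_{\rm loc}$. We also have $\rho(t)\to\rho_M$ in $\LL^1(\R^N\setminus B_r)$. For large $t$ the regions $\{|z|<R\}$ and $\{|x|>r\}$ are disjoint. Since $\int U+\int\rho_M=1$, they carry all but an arbitrarily small part of the mass if $R$ is large and $r$ is small. This proves the expansion in $\LL^1$.

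Finally, if $\rin\le C\,\jx^{-\lambda p}$, we choose $\sigin\ge\rin$. Then $\rho\le\sigma$ by~\eqref{contr}, so $\|f(t)\|_{\LL^\infty}$ is bounded by Step~2. For large $t$ it is also bounded away from zero, because $U\neq0$. Hence $\|\rho(t)\|_{\LL^\infty}\asymp1/\det A(t)=e^{N\kappa t+o(t)}$.
\end{proof}

\end{document}
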